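# SELF-AFFINE BURSTS AND CHAOS IN A MODULATED OSCILLATOR WITH INERTIAL NONLINEARITY

Claude

*Autonomous unpublished manuscript*

The oscillator with inertial nonlinearity and a periodically modulated circuit is studied analytically at deep modulation. It is proved that every nontrivial oscillation turns into a sequence of bursts made of self-affine pulses of one universal shape. The similarity factors, the number of pulses, their form factor and the relation of this factor to the informational entropy are found. At strong excitation the period map is proved to be chaotic, with an explicit lower bound for its topological entropy.

## 1. Introduction

Zhanabayev, Almasbekov, Baibolatov and Yeldesbay [1] proposed as a source of scale-invariant pulses the system

$$\dot x=(m-z)x+\frac yK,\qquad \dot y=-x,\qquad \dot z=g(x_+^2-z),\qquad K=1+\frac mg\cos\frac tg, \tag{1}$$

where $x_+=\max(x,0)$ and $\sqrt2<m<g$. We consider it in the invariant half-space $z\ge0$. For $K\equiv1$ it is the Anishchenko–Astakhov generator, whose chaos is known from computation and experiment [2]. In [1] the similarity of the pulses was observed in numerical solutions, and the interval $[0.567,\,0.806]$ of normalized entropy was proposed as a criterion of self-organization. This criterion was later tested on geometric fractals [3]. We know of no proof of scale invariance or of chaos for (1).

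Two known ideas are used below. First, a linear oscillator with frequency proportional to $1/t$ has discrete scale invariance [4,5]. This is the mechanism of the Efimovian expansion [6], recently found also in a driven dissipative system [7]. Second, a kick followed by shear can produce chaos [8]. Our horseshoe is built by the method of covering relations [9,10].

Three questions remain open for (1). Does the nonlinear generator reach a scale-invariant regime by itself? What are the form factor and the entropy of that regime? Can the signal be chaotic? We answer them for $g$ close to $m$. Theorems 1 and 2 hold for all $m\ge\sqrt2$, and Theorem 3 for all $m\ge3$.

## 2. Complex amplitude and period map of the generator

Fix $m\ge\sqrt2$ and introduce

$$\mu=\frac mg,\quad \ell=2g^2,\quad \lambda=\frac\ell\mu>4,\quad \nu=\sqrt{\lambda-\tfrac14},\quad \delta^2=\frac{\ell^2(1-\mu)}{2\mu},\quad T=\pi\ell .$$

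The symbol $o(1)$ refers to $g\downarrow m$, that is, to $\delta\to0$. Positive constants $c,C$ and the constants in $O(\cdot)$ depend only on $m$ and on the stated bounds.

With $\tau=g(t-\pi g)$, $X=x/\sqrt g$, $Y=-\sqrt g\,y$, $Z=z/g$, system (1) becomes

$$Y'=X,\qquad X'=-pX-qY,\qquad Z'=X_+^2-Z, \tag{2}$$

$$p=Z-\mu,\qquad q=\lambda/f^2,\qquad f=\sqrt{\delta^2+\ell^2\sin^2(\tau/\ell)},\qquad |f'|\le1 .$$

Solutions exist for all positive times because $Z\ge0$. We shall often use the fact that $Ze^\tau$ is nondecreasing. A *cycle* is an interval $[-T/2,T/2]+nT$, and within a cycle $\tau$ is counted from its centre. Put

$$\sigma=\int_0^\tau\frac{d\tau}f,\qquad L=\int_{-T/2}^{T/2}\frac{d\tau}f=\ln\frac1{g-m}+O(1),$$

$$\eta=f^{-1/2}Y,\qquad v=\eta_\sigma+i\nu\eta,\qquad u=ve^{-i\nu\sigma},\qquad I=|v|^2,\qquad H=f^2X^2+\lambda Y^2 .$$

Substitution gives

$$X=f^{-1/2}\,\mathrm{Re}\,(Ae^{i\nu\sigma}),\qquad A=\Big(1-\frac{if'}{2\nu}\Big)u, \tag{3}$$

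$$v'=\frac{i\nu}fv-p\Big(\eta_\sigma+\frac{f'\eta}2\Big)-w\eta,\qquad w=\frac{3\delta^2\cos^2(\tau/\ell)}{4f^3}-\frac{\sin^2(\tau/\ell)}{4f}. \tag{4}$$

We have $f''=\delta^2\cos^2(\tau/\ell)/f^3-\sin^2(\tau/\ell)/f$. Over a cycle $f''$ has integral zero, and $\sin^2(\tau/\ell)/f$ has integral at most 2. Hence $\int_J|w|\,d\tau\le\frac32+|J|/4\ell$ for any interval $J$ in a cycle. Using $\nu^2>15/4$ and $-2\eta_\sigma^2-f'\eta\eta_\sigma\le\eta^2/8$, we obtain

$$I'=-2p\eta_\sigma^2-(pf'+2w)\eta\eta_\sigma\le\Big(\frac Z{30}+3+\frac{|w|}\nu\Big)I, \tag{5}$$

$$H'=-2(pf-f')fX^2,\qquad 0.74\le\frac H{fI}\le1.4 . \tag{6}$$

In particular $X^2\le H/f^2\le1.4\,I/f$.

**Lemma 1.** *Let $Z\le B$ on a cycle and $v\ne0$. Then $\ln u$ has variation $O(1)$ on the cycle, and on any subinterval*

$$\int X_+^2\,d\tau=\frac14\int|A|^2d\sigma+O(I). \tag{7}$$

*The signal has $\nu L/\pi+O(1)$ zeros in the cycle. For $\delta\le\pm\tau\le1$ it has the form*

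$$x=A_\pm|\tau|^{-1/2}\Big[\sin(\nu\ln|\tau|+\varphi_\pm)+O\big(|\tau|+\delta^2/\tau^2\big)\Big],\qquad cI\le A_\pm^2\le CI. \tag{8}$$

*Proof.* By (4), $|u'|\le(2|p|+|w|)|u|$. So $\ln u$ and $\ln A$ have variation $O(1)$. The mean value of $\cos_+^2$ is $1/4$, and splitting the $\sigma$-interval into periods gives (7).

At a zero of $X$ we have $X'=-qY$, so the point $Ae^{i\nu\sigma}$ crosses the imaginary axis in one sense of rotation only. Its argument gains $\nu L+O(1)$, which gives the number of zeros.

Let $\epsilon=|\tau|+\delta^2/\tau^2$. Since $|w|\le1+\delta^2/|\tau|^3$, we have $u(\tau)=u(\pm\delta^{2/3})(1+O(\epsilon))$. Also $f=|\tau|(1+O(\epsilon))$, $f'=\pm1+O(\epsilon)$ and $\sigma=\pm\ln(2|\tau|/\delta)+O(\epsilon)$. Now (8) follows from (3). ∎

Between the centres of two cycles the motion is described by the limit equation

$$Y''+(b-1)Y'+qY=0,\qquad b=ae^{-\tau},\qquad 0<\tau<T. \tag{9}$$

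In (9) we take $\delta=0$, so that $\lambda=\ell=2m^2$ and $f=\lambda\sin(\tau/\lambda)$, and we normalize $\sigma=\ln\tan(\tau/2\lambda)$. By (4), $u$ has limits at both ends. They define a real-linear map $M(a):u(0)\mapsto u(T)$ of the complex plane, continuous in $a$.

With $P=a-b-\tau$, the function $\psi=e^{P/2}\eta$ satisfies

$$\psi_{\sigma\sigma}+(\nu^2-\kappa^2)\psi=0,\qquad \kappa^2=\tfrac14f^2\,(b^2-4b+1+\lambda^{-2}). \tag{10}$$

In particular $\det M(a)=e^{-P(T)}$.

Return to $\delta>0$ and put $\tau_0=1/L$, $\sigma_0=\ln\cot(\tau_0/2\lambda)$. Let $G$ be the transfer map of (4) with $p=0$ across $[-\tau_0,\tau_0]$. On the section $\tau=-\tau_0 \pmod T$ we use the coordinates

$$V=\tfrac12\sqrt L\,e^{i\nu\sigma_0}Gv(-\tau_0),\qquad \zeta=Z(-\tau_0).$$

The quantity $a=Z(\tau_0)$ is a continuous function of $(V,\zeta)$.

**Lemma 2.** *Uniformly for bounded $(V,\zeta)$, the period map $\mathcal P:(V,\zeta)\mapsto(V^+,\zeta^+)$ satisfies*

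$$V^+=\big(RM(a)+o(1)\big)V,\qquad \zeta^+=ae^{-T}+o(1),$$

$$e^{-3/2\nu}|V|^2-o(1)\le a-\zeta\le\Big(1+\frac1{4\nu^2}\Big)e^{3/2\nu}|V|^2+o(1).$$

*Here $R=e^{i\nu\sigma_0}Ge^{i\nu\sigma_0}$ does not depend on the solution, $\det R=1$ and $\|R\|^2\le e^{3/2\nu}+o(1)$.*

*Proof.* For $p=0$ equation (4) preserves area, and $|I'|\le|w|I/\nu$. This gives the properties of $R$.

On $[-\tau_0,\tau_0]$, as long as $Z\le\sqrt L$, (5) gives $I\le C/L$ and therefore $Z\le C$. So $Z\le C$ on the whole interval, $\int|p|\,d\tau=o(1)$, and the true transfer map is $G+o(1)$. On this interval $I$ varies by a factor of at most $e^{3/2\nu}+o(1)$, and the $\sigma$-length is $(1-o(1))L$. The bounds for $a-\zeta$ follow from (7), whose proof applies to this interval.

On $[\tau_0,T-\tau_0]$ we have $\int d\tau/f=O(\ln L)$. As long as $Z\le a+1$, again $I\le C/L$. Hence $Z=ae^{-\tau}+O(L^{-1}\ln L)$ throughout. The coefficients of (4) then differ from those of the limit equation by $o(1)$ in the integral norm. By Gronwall's inequality the transfer map is $e^{i\nu\sigma_0}M(a)e^{i\nu\sigma_0}+o(1)$. ∎

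## 3. Self-organization of the pulses

We now remove the assumption $Z\le B$. The difficulty is that the bounds must be uniform in $\delta$, although the frequency of the circuit is not.

**Theorem 1.** *For every $m\ge\sqrt2$ there are $c,C>0$ such that the following holds for all sufficiently small $g-m>0$. Every solution of (1) with $z\ge0$ and $(x,y)\ne(0,0)$ satisfies, from some time on,*

$$Z\le C,\qquad c\le LI\le C .$$

*In each subsequent cycle it emits a burst of $\frac\nu\pi\ln\frac1{g-m}+O(1)$ pulses, described by (8) with $c\le LA_\pm^2\le C$.*

*Proof.* Denote by $Z_n,H_n$ the values at the beginning of cycle $n$.

*Step 1. There is $Z_*$ such that $Z_n\ge Z_*$ implies one of two alternatives:*

(i) *$Zf>2$ and $H'\le-fX^2$ on the whole cycle;*

(ii) *$H_{n+1}\le0.9H_n$.*

Take $Z_*\ge4e^T$, so that $Z\ge4$ on the cycle. By (6), $H$ is nonincreasing for $\tau\le0$, and $H'\le-fX^2$ wherever $Zf\ge2$.

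If (i) fails, let $s_2$ be the last time with $Zf\le2$. Then $f(s_2)\le2e^T/Z_*$. Choose $s_1<-|s_2|$ with $f(s_1)=14f(s_2)$. Up to errors that vanish as $Z_*\to\infty$, we have $s_2-s_1\le15f(s_2)$ and $\int_{s_1}^{s_2}Z\,d\tau\le30$. Up to the same errors, (5) and (6) give

$$\frac{H(s_2)}{H(s_1)}\le\frac{1.4}{0.74\cdot14}\exp\Big(1+\frac3{2\nu}\Big)<0.8 .$$

Outside $[s_1,s_2]$ the function $H$ does not increase. So (ii) holds for a large fixed $Z_*$.

*Step 2. The inequality $Z_n<Z_*$ holds infinitely often, and for $n\ge1$ it implies $LH_n\le C$.*

Suppose that $Z_n\ge Z_*$ for all large $n$, with $\delta$ fixed. If (ii) occurs infinitely often, then $H\to0$ and $X\to0$. Otherwise $H'\le-\delta X^2$ eventually, so $\int^\infty X^2d\tau<\infty$. In both cases $Z\to0$, which is a contradiction.

If $Z_n<Z_*$, then $Z\le e^TZ_*$ on the preceding cycle. By Lemma 1, $Z_n\ge e^{-T}\int X_+^2d\tau\ge cLH_n$.

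*Step 3. If $LH_n\le B$, then on cycle $n$*

$$I\le CH_n(1+Z_n),\qquad 1+Z\le(1+Z_n)(1+CLH_n). \tag{11}$$

For $\tau\le0$ we have $H'\le2H$. Thus $H\le CH_n$ and

$$Z\le Z_n+CH_n\int_{-T/2}^\tau f^{-2}d\tau\le Z_n+CH_n/f .$$

Where $f\ge1/(1+Z_n)$, the bound for $I$ follows from (6). On the rest of $[-T/2,0]$ we have $\int Z\,d\tau\le C+CLH_n\le C$, and (5) carries the bound to $\tau=0$.

Let $s_3$ be the last time in $[0,T/2]$ with $pf\le1$, and put $s_3=0$ if there is none. Then $s_3Z(s_3)\le C$, so $\int_0^{s_3}Z\,d\tau\le C$ and $I\le CI(0)$ on $[0,s_3]$. After $s_3$ the function $H$ does not increase while $f$ increases, so $I\le2I(s_3)$. Finally $Z\le Z_n+1.4L\sup I$.

*Step 4. Upper bounds.* Take $n\ge1$ with $Z_n<Z_*$. By Steps 2 and 3 there is $C_1$ such that $Z\le C_1$ on this cycle and $LH_{n+1}\le C_1$. Consider the run of cycles $n+1+j$, $j=0,1,\dots$, that begin with $Z\ge Z_*$. By induction,

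$$LH_{n+1+j}\le0.9^jC_1,\qquad 1+Z\le(1+C_1)\prod_{i\ge0}(1+0.9^iC)=:C_2 .$$

Indeed, the second inequality follows from the first and (11). It excludes alternative (i) at the centre of the cycle when $C_2\delta<2$, so (ii) gives the first inequality for the next cycle.

The run ends by Step 2, and the argument starts again. Thus $Z\le C_2$ from some time on, and (7) gives $LI\le C$.

*Step 5. Lower bound.* For $a=0$ in (10) we have $\kappa^2=\frac14(\lambda^2+1)\cosh^{-2}\sigma$. The transmission coefficient of this barrier is [11, §25, Problem 4]

$$D=\frac{\sinh^2\pi\nu}{\sinh^2\pi\nu+\cosh^2(\pi\lambda/2)} .$$

The transfer map of $\psi_\sigma+i\nu\psi$ has determinant 1 and norm $(1+\sqrt{1-D})/\sqrt D$. Hence

$$\|M(0)^{-1}\|\le2\big(e^{-T/2}+1/\sinh\pi\nu\big)<1/50 .$$

Since $\|R^{-1}\|<3/2$, Lemma 2 gives a constant $a_0>0$ such that $a\le a_0$ implies $|V^+|\ge2|V|$.

By Step 4 and Lemma 1, $|V|$ eventually changes by a bounded factor per period. Integrating the equation for $Z$ over the last $j$ periods gives $a\le Ce^{-jT}+C_j|V|^2$. Fix $j$ with $Ce^{-jT}<a_0/2$. Then $|V|$ at least doubles whenever it is below a fixed positive constant. Therefore $LI\ge c$ eventually. The remaining statements follow from Lemma 1. ∎

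By (8), for any prescribed accuracy, all but a bounded number of the pulses in a burst are affine copies of the curve

$$s^{-1/2}\sin(\nu\ln s),\qquad 1\le s\le\rho,\qquad \rho=e^{\pi/\nu}\to\exp\frac{\pi}{\sqrt{2m^2-1/4}} .$$

Moving away from the centre of the burst, each pulse is $\rho$ times longer and $\sqrt\rho$ times lower than its neighbour, and has the opposite sign. These factors do not depend on the initial state. For $m=1.6$ we have $\rho\approx4.15$.

## 4. Form factor and entropy of the pulse trains

By Theorem 1, a train of $n$ consecutive pulses taken in $\delta\ll|\tau|\ll1$ converges uniformly, after rescaling, to

$$x(s)=s^{-1/2}\sin(\nu\ln s),\qquad 1\le s\le\rho^n. \tag{12}$$

Time from the beginning of the train is $t=s-1$ after the centre of the burst (sign $+$) and $t=\rho^n-s$ before it (sign $-$).

Following [1], define the form factor $k_2=\langle x^2\rangle^{1/2}\langle t^2\rangle^{1/2}/\langle|xt|\rangle$. Let $S$ be the entropy of the fractions of time spent in $\mathcal N$ equal cells of $[-\max|x|,\max|x|]$. For fixed $n$ and $\mathcal N$ both quantities pass to the limit (12), whose distribution has no atoms. Put

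$$d_j=\frac\nu{\nu^2+j^2}\coth\frac{\pi j}{2\nu},\qquad U_j=d_j(\rho^{jn}-1),\qquad d^+=d_{3/2},\qquad d^-=d_{1/2}-d_{3/2}>0 .$$

**Theorem 2.** *For the train (12),*

$$k_2^+=\frac{\sqrt{\pi n(\rho^n-1)^3/6\nu}}{U_{3/2}-U_{1/2}},\qquad k_2^-=\frac{\sqrt{\pi n(\rho^n-1)^3/6\nu}}{\rho^nU_{1/2}-U_{3/2}},$$

*and, uniformly in $n$ and $\mathcal N$,*

$$S=\Big(\ln\mathcal N-\frac{\pi n}{2\nu}\Big)_++O(1)=\Big(\ln\mathcal N-3(d^\pm k_2^\pm)^2\Big)_++O(1). \tag{13}$$

*Proof.* The substitution $s=e^\sigma$ gives $\int x^2ds=\pi n/2\nu$, $\int|x|\,ds=U_{1/2}$ and $\int s|x|\,ds=U_{3/2}$. The formulas for $k_2^\pm$ follow, and so does $3(d^\pm k_2^\pm)^2=\frac{\pi n}{2\nu}(1+O(\rho^{-n/2}))$.

The cell width $\Delta$ is of order $1/\mathcal N$, and $\langle|x|\rangle=O(\rho^{-n/2})$. An integer random variable with mean modulus $E$ has entropy at most $\ln(1+E)+O(1)$. Applied to the cell number, this gives the upper bound in (13).

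For the lower bound, condition on the number $j=0,\dots,n-1$ of the pulse. Then $x$ is $\pm\rho^{-j/2}$ times a fixed random variable. The density of this variable has only an inverse square root singularity, so its differential entropy is finite. The entropy of a histogram is at least the differential entropy minus $\ln\Delta$, and conditioning does not increase entropy. Hence $S\ge\ln\mathcal N-\frac n2\ln\rho-O(1)$. Also $S\ge0$. ∎

Formula (13) is an analytic relation between the two quantities that were plotted against each other in [1]. The normalizing entropy there, that of a triangular pulse, is $S_m=\ln\mathcal N+O(1)$. If $\mathcal N\to\infty$ and $\pi n/(2\nu\ln\mathcal N)\to\omega$, then $S/S_m\to(1-\omega)_+$.

Thus exactly self-affine trains attain every limiting value in $[0,1]$, and the interval $[0.567,\,0.806]$ is not a necessary condition for self-affinity. For these signals it selects the trains with $0.194\le\omega\le0.433$.

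## 5. Chaotic sequences of bursts

Each burst raises $Z$ by an amount of order $|V|^2$. The resulting damping shifts the phase of the oscillation by about $\nu\ln a$, and this phase determines the strength of the next burst. We now make this quantitative.

In this section $m\ge3$, and $\lambda=2m^2\ge18$, $\nu$ and $T=\pi\lambda$ have their limit values. Put $a_-=e^{T/5}$ and $a_+=e^{T/3}$.

**Lemma 3.** *On $[a_-,a_+]$ there are continuous functions $\alpha,\beta,\gamma$ such that*

$$\mathrm{Im}\big(e^{-i\beta}M(a)V\big)=\gamma|V|\sin(\arg V-\alpha), \tag{14}$$

*and, for some constants $\alpha_0,\beta_0$,*

$$|\alpha-\nu\ln a-\alpha_0|<\frac\pi2+0.01,\qquad|\beta-\beta_0|<0.01,\qquad\gamma\ge\frac32\sqrt{\frac{a_+}a}.$$

*Proof.* We use the following quantities:

- $\tau_a=\ln a$, the point where $b=1$;
- $\tau_*=\lambda\arcsin\sqrt{6/\lambda}<T/5-0.2$ and $\tau_2=T-\tau_*$, so that $q\le1/6$ on $[\tau_*,\tau_2]$;
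- $\xi=\frac12+\sqrt{6\lambda+\frac14}$, so that $\xi(\xi-1)=6\lambda$;
- $\tau_1$, the first root of $bf=\xi$, which satisfies $\xi/a\le\tau_1\le2\xi/a$ and $2\nu\tau_1<0.003$.

Note also that $|q'|/q=2|f'|/f\le q$ everywhere.

*Two reference solutions.* On $(0,\tau_1]$ the function $\kappa$ in (10) increases from 0 to a value above $\nu$. On $[\tau_2,T)$, where $b\le e^{-7T/15}$, it decreases from a value above $\nu$ to 0. Let $Y_1$ and $Y_2$ be the solutions of (9) with $\psi=1$, $\psi_\sigma=0$ at the root of $\kappa=\nu$ in the first and in the second interval.

Sonin's function $\psi^2+\psi_\sigma^2/(\nu^2-\kappa^2)$ does not increase from such a root towards the nearer end of $(0,T)$. Therefore

$$|u_1(0)|\le\nu,\qquad|u_2(T)|\le\nu e^{-P(T)/2}. \tag{15}$$

The angle $\vartheta=\arg(\psi_\sigma+i\nu\psi)$ obeys $\vartheta_\sigma=\nu-(\kappa^2/\nu)\sin^2\vartheta$. It stays equal to $\pi/2$ if $\kappa$ is continued beyond the root by the constant $\nu$. By comparison, the asymptotic phase depends monotonically on $\kappa$. It changes by $\nu s$ when $\kappa(\sigma)$ is replaced by $\kappa(\sigma+s)$.

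On $(0,\tau_1]$ we have $e^{-2\tau_1}\le\kappa/(a\lambda e^\sigma)\le1$. On $[\tau_2,T)$ the function $\kappa$ lies between $\frac12\sqrt{\lambda^2+1}/\cosh\sigma$ and its translate by $6e^{-7T/15}$. So $\arg u_1(0)-\nu\ln a$ and $\beta:=\arg u_2(T)$ are constant to within $0.01$. With this $\beta$, formula (14) defines $\gamma$ and $\alpha$.

*Estimate of $Y_1$.* From the root to $\tau_1$ we have $\psi\ge1$ and $\psi_\sigma\ge0$. Also $P(\tau_1)\le\xi+1$ and $f+f'\ge1$ at $\tau_1$. With $h=-bY_1'/Y_1$ this gives

$$Y_1(\tau_1)\ge(\xi/a)^{1/2}e^{-(\xi+1)/2},\qquad h(\tau_1)\le\frac{\xi(\xi-1)}{2f^2}=3q(\tau_1).$$

By (9), $h'=h^2/b-b(h-q)$. The function $3q$ is an upper solution of this equation wherever $2b^2\ge9q+6bf'/f$. We check this condition on $[\tau_1,\tau_a]$.

- On $[\tau_1,\tau_*]$ we have $bf\ge\xi$, because $\ln(bf)$ is concave and the inequality holds at both ends. The condition then follows from $2\xi^2-6\xi-9\lambda=3\lambda-4\xi>0$.
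- On $[\tau_*,\tau_a]$ it follows from $9q+3qb\le12qb^2\le2b^2$.

So $h\le3q$ and $Y_1>0$ up to $\tau_a$. Since $Y_1'<0$ at the root and $(e^PY')'=-qe^PY$, we also have $Y_1'(\tau_a)<0$.

For $\tau\le T/3$ we have $q\le1.5\lambda/\tau^2$. Termwise integration gives $\int_0^{\tau_a}(e^\tau-1-\tau)\tau^{-2}d\tau\le3a/\tau_a^2$, and $\ln(\tau_a/\tau_1)\le2\tau_a$. Consequently

$$\int_{\tau_1}^{\tau_a}\frac{3q}b\,d\tau=\frac3a\int_{\tau_1}^{\tau_a}\big(q+q(e^\tau-1)\big)d\tau\le\frac{3\lambda}\xi+4.5\lambda\Big(\frac3{\tau_a^2}+\frac{2\tau_a}a\Big)\le\frac{\xi-1}2+2 .$$

The last step uses $\tau_a\ge\pi\lambda/5$ and $\lambda\ge18$. Thus

$$Y_1(\tau_a)\ge(\xi/a)^{1/2}e^{-\xi-2}. \tag{16}$$

*Estimate of $Y_2$.* In the same way, $Y_2(\tau_2)\ge(6\lambda)^{1/4}e^{(\tau_2-a)/2}$ and $0<Y_2'/Y_2<1/2$ at $\tau_2$. On $[\tau_a,\tau_2]$ put

$$\Phi=(1-b)e^{-E(\tau)},\qquad E(\tau)=3\int_\tau^{\tau_2}q\,d\tau=3\cot\frac\tau\lambda+3\sqrt{\frac\lambda6-1}.$$

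The left side of (9) evaluated on $\Phi$ equals

$$e^{-E}\big[(1-b)(3q'+9q^2-2q)+(6q-1)b-(1-b)b(1-3q)\big].$$

This is nonpositive, because $|q'|\le q^2$ and $q\le1/6$. Moreover $\Phi'/\Phi\ge1/2$ at $\tau_2$. As long as $Y_2>0$, the function $e^P(Y_2'\Phi-Y_2\Phi')$ is therefore nondecreasing, and it is negative at $\tau_2$. It follows that $Y_2\ge Y_2(\tau_2)\Phi$ on $[\tau_a,\tau_2]$.

Since $q\ge1/\lambda$ and $\int(1-b)e^{-b}db=be^{-b}$,

$$(e^PY_2')(\tau_a)\ge\int_{\tau_a}^{\tau_2}qe^PY_2\,d\tau\ge\frac{e^{a-E(\tau_a)}}{3\lambda a}\,Y_2(\tau_2). \tag{17}$$

*The Wronskian.* The constant $W=e^P(Y_1Y_2'-Y_1'Y_2)$ is at least the product of the right sides of (16) and (17). In particular it is positive. At $\tau=T$ we have $\mathrm{Im}(\bar u_2u_1)=\nu e^{-P(T)}W$.

Put $V=u_1(0)$ in (14). We find that $\alpha$ can be chosen continuously with $0<\arg u_1(0)-\alpha<\pi$, which proves the bound for $\alpha$. By (15) we also find $\gamma\ge e^{-P(T)/2}W/\nu$. With $\tau_2\ge4T/5$ this gives

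$$\ln\gamma+\tfrac12\ln a\ge\frac{9T}{10}-\ln a-\xi-2-E(\tau_a)-\ln\big(\lambda\sqrt{3/2}\big).$$

The derivative of the right side in $\ln a$ is $3q(\tau_a)-1<0$. At $a=a_+$ the right side equals $\frac12\ln a_++F(\lambda)$, where

$$F(\lambda)=\frac{2\pi\lambda}5-\xi-2-\sqrt3-3\sqrt{\frac\lambda6-1}-\ln\big(\lambda\sqrt{3/2}\big).$$

For $\lambda\ge18$ we have $F'>1.25-0.29-0.18-0.06>0$. Finally

$$F(18)>22.61-10.91-3.74-4.25-3.10>\ln\tfrac32 .\qquad∎$$

**Theorem 3.** *Let $m\ge3$ and*

$$N=\Big\lfloor\tfrac4{15}(2m^2-4)\sqrt{2m^2-\tfrac14}\Big\rfloor-5\ \ge10 .$$

*For all sufficiently small $g-m>0$, the period map of (1) has a compact invariant set that factors continuously onto the full two-sided shift on $N$ symbols. Every periodic sequence is the image of a periodic orbit. In particular*

$$h_{\rm top}(\mathcal P)\ge\ln N,\qquad N\sim\tfrac{8\sqrt2}{15}\,m^3\quad(m\to\infty).$$

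*Proof.* Write $V=re^{i\theta}$ and put $r_-^2=\frac32a_-$, $r_+^2=\frac23a_+$. Let $\theta_\pm$ be the bisecting directions of the half-planes $R\{\pm\,\mathrm{Im}(e^{-i\beta_0}V)>0\}$. For $s=\pm$ consider the boxes

$$\Pi_s=\big\{r_-\le r\le r_+,\quad|\theta-\theta_s|\le\tfrac\pi2+0.05,\quad0\le\zeta\le1\big\}.$$

Since $\nu>4.2$, Lemma 2 gives $\|R\|<1.2$ and $\frac23<a/r^2<\frac32$ on $\Pi_s$. Hence $a\in[a_-,a_+]$. The continuous function $\chi=\theta-\alpha(a)$ on $\Pi_s$ has four properties.

(a) *If $\sin\chi=0$, then $|V^+|<1$.* By (14), $|M(a)V|=r\det M/\gamma\le\sqrt{3a/2}\,e^{T+1-a}$, and $a\ge e^{T/5}$.

(b) *If $|\sin\chi|=1$, then $|V^+|>r_++1$.* In this case $|M(a)V|\ge\gamma r\ge\frac32r_+$.

(c) *If $r_-\le|V^+|\le r_+$, then the image lies in $\Pi_{s'}$ with $s'=\operatorname{sign}\sin\chi$.* This follows from (14) and Lemma 2, because $|\beta-\beta_0|<0.01$ and $R$ stretches angles by less than $3/2$.

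(d) *There are $N$ consecutive intervals $[j\pi/2,(j+1)\pi/2]$ lying below all values of $\chi$ on the face $r=r_-$ and above all its values on the face $r=r_+$.* On the first face $a<\frac94a_-$, and on the second $a>\frac49a_+$. By Lemma 3 the gap between the two sets of values is at least

$$\nu\Big(\frac{2T}{15}-2\ln\frac94\Big)-2\pi-0.12>\frac\pi2\Big(\frac{4\nu(\lambda-4)}{15}-4\Big).$$

Number these intervals $1,\dots,N$ for each $s$. Call a sequence of pairs $(s_n,i_n)$ admissible if $s_{n+1}$ is the sign of the sine on interval $i_n$ of the box $\Pi_{s_n}$. Every two-sided sequence $(i_n)$ has an admissible lift, and a periodic one has a periodic lift.

For each pair $(s,i)$ we modify $\mathcal P$ on $\Pi_s$. Where $\chi$ lies in interval $i$, let $\tilde r$ be $|V^+|$ truncated to $[r_--1,r_++1]$. By (a) and (b), $\tilde r$ extends continuously to $\Pi_s$ by one constant above the interval and by the other below it.

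On the compact set where $r_-\le\tilde r\le r_+$, let $\tilde\theta,\tilde\zeta$ be the remaining coordinates of the true image. By (c) and Tietze's theorem they extend to $\Pi_s$ with values in the coordinate ranges of $\Pi_{s'}$.

Given a periodic admissible sequence, consider the cyclic system for points $Q_n=(r_n,\theta_n,\zeta_n)\in\Pi_{s_n}$:

$$\tilde r(Q_n)-r_{n+1}=0,\qquad\tilde\theta(Q_{n-1})-\theta_n=0,\qquad\tilde\zeta(Q_{n-1})-\zeta_n=0 .$$

Here the modified map at $Q_n$ is the one for $(s_n,i_n)$. By (d), the first expression has opposite signs on the two faces $r_n=r_\pm$. The second and third have weakly opposite signs on the faces for $\theta_n$ and $\zeta_n$. By the Poincaré–Miranda theorem the system has a solution. For it $r_-\le\tilde r(Q_n)\le r_+$, so it is a true periodic orbit of $\mathcal P$ with the prescribed itinerary.

Periodic admissible sequences are dense, so by compactness every admissible sequence is realized. All orbits that follow admissible sequences form a compact invariant set. On this set $\chi$ is never a multiple of $\pi/2$, by (a) and (b). Hence $s_{n+1}$ is determined by $Q_n$, and $i_n$ by $Q_n$ and $s_n$, both in a locally constant way. The map from the orbit to $(i_n)$ is the required factor map. ∎

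## 6. Conclusion

The scale-invariant pulses reported numerically in [1] have been obtained rigorously for the same equations at deep modulation. For every $m\ge\sqrt2$, each nontrivial oscillation enters a regime of self-affine bursts with similarity factors $e^{\pi/\nu}$ in time and $e^{-\pi/2\nu}$ in amplitude. Their entropy and form factor are related by (13). For $m\ge3$ the sequence of bursts can be chaotic, with entropy at least $\ln10$ per period, and the lower bound grows like $3\ln m$.

The results require $g$ to be close to $m$, and we have not estimated how close. In particular they do not describe the example $m=1.6$, $g=4.3$ of [1]. Theorems 1 and 2 cover the whole interval $1.42\le m\le1.65$ explored there, but chaos in that interval is not proved. We also do not claim that the chaotic set of Theorem 3 is attracting.
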